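\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{\parindent}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\supp}{supp}
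\DeclareMathOperator{\hocolim}{hocolim}

\title{Stable splittings of free loop spaces\\ of symmetric spaces of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact simply connected symmetric space of type A, of any rank,
or a flag manifold of $\CC^N$. We show that the suspension spectrum of the free
loop space $\Lambda M$ is a wedge of finite spectra. For Grassmannians and flag
manifolds the splitting is $U(N)$-equivariant, and the summands are one point
compactifications of explicit spaces of polynomial loops. For $\CP^n$ they are
the Thom spaces found by B\"okstedt and Ottosen. We also show that for most
complex Grassmannians there is no splitting into Thom spaces over the manifolds
of closed geodesics.
\end{abstract}

\section{Introduction}

The closed geodesics on a compact symmetric space $M$ form non-degenerate
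critical manifolds for the energy. Ziller \cite{Ziller} showed that
$H_*(\Lambda M;\ZZ/2)$ is the sum of the homology groups of the Thom spaces of
their negative bundles. B\"okstedt and Ottosen \cite{BO} realized this
decomposition by a splitting of $\Sigma^\infty\Lambda M_+$ for the complex and
quaternionic projective spaces and the Cayley plane. They report that their
method covers only special cases among the complex Grassmannians, and they
leave open whether stable splittings exist in higher rank. For the Grassmannians,
Wang \cite{Wang} has recently established Ziller's decomposition with integer
coefficients.

We find that the question has two answers. The splitting suggested by Morse
theory fails in general. But a coarser splitting, whose summands are still
finite, exists for every complex Grassmannian and for many other spaces.

To describe it, fix an orthogonal decomposition
$\CC^N=V_0\oplus V_1\oplus\dots\oplus V_r$, where $r\geq1$ and only $V_0$ is
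allowed to be zero. Put
\[
G=U(N),\qquad K=U(V_1)\times\dots\times U(V_r).
\]
For $V_0=0$ the space $G/K$ is a flag manifold, and it is a Grassmannian if
moreover $r=2$. Let $S_m$ be the compact space of matrix polynomials $\gamma(z)$
which are unitary for $|z|=1$ and satisfy $\gamma(1)=1$ and $\det\gamma(z)=z^m$.
Define
\[
W_m=\{(gK,\gamma)\in G/K\times S_m \mid
\gamma(0)\text{ is injective on }gV_i\text{ for }1\leq i\leq r\},
\]
and let $W_m^+$ be its one point compactification.

\begin{varthm}[Theorem \ref{th.flag}]
For $M=G/K$ there is an equivalence of spectra
\[
\Sigma^\infty\Lambda M_+\simeq\bigvee_{m\geq0}\Sigma^\infty W_m^+ ,
\]
and each $W_m^+$ is a finite complex. If $V_0=0$, it is an equivalence of genuine
$G$-spectra.
\end{varthm}

For $M=\CP^n$ these summands are exactly the Thom spaces of \cite{BO}.
A variation of the proof applies to $SU(N)/SO(N)$ and $SU(2n)/Sp(n)$. Say that a
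symmetric space has \emph{type A} if the Lie algebra of its isometry group is a
sum of algebras $\mathfrak{su}(N)$.

\begin{varthm}[Theorem \ref{th.typeA}]
If $M$ is a compact simply connected symmetric space of type A, then
$\Sigma^\infty\Lambda M_+$ is a wedge of suspension spectra of finite complexes.
\end{varthm}

Some restriction on the type is to be expected, since $\Omega Sp(n)$ is stably
indecomposable for $n\geq2$ \cite{Iriye}. The negative answer is the following.

\begin{varthm}[Theorem \ref{th.nonsplit}, for Grassmannians]
Let $M=\Gr_k(\CC^N)$ with $2k\leq N$. If $k\geq3$, or if $k=2$ and $N$ is odd,
then $\Sigma^\infty\Lambda M_+$ is not equivalent to any wedge of Thom spectra
over the critical manifolds of the energy.
\end{varthm}

Besides \cite{BO}, the closest earlier results concern based loops. Mitchell's
filtration of $\Omega SU(N)$ \cite{Mitchell} splits stably by a theorem of
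Mitchell and Richter; see \cite{Crabb,CM}. This gives Theorem \ref{th.typeA} for
the group $SU(N)$. Crabb and Mitchell \cite{CM} split the based loops on
$SU(N)/SO(N)$ and $SU(2n)/Sp(n)$, and Arone \cite{Arone} those on complex Stiefel
manifolds. Hahn and Yuan \cite{HY} and Tynan \cite{Tynan} give multiplicative and
$\ZZ/2$-equivariant refinements. Our filtration extends that of Mitchell and
Richter, and the use of transfers and Pontryagin--Thom maps for such splittings
goes back to Richter, Crabb and Mitchell.

The splitting maps send a loop in $U(N)$ to the sum of its right factors of a
given degree. These factors are the zeros of a section of a vector bundle, so
the sum makes sense as a stable map. The main difficulty is to make it descend
to loops in $G/K$. We do this by letting the zeros of the $K$-valued factors
leave the unit disc, along a separate ray for each $V_i$. Particles which
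disappear at a boundary are familiar from the configuration spaces of McDuff
and Segal \cite{McDuff,Segal}.

Section \ref{sec:tech} contains the background on equivariant homotopy theory and
rational loops. Nothing in it is new.

In section \ref{sec:filt} we filter $\Omega(G/K)$, and in section \ref{sec:zeros}
we give a general construction of splitting maps.

The splitting theorems are proved in section \ref{sec:typeA}, and the
non-splitting theorem in section \ref{sec:obstruction}.

Section \ref{sec:compare} identifies the summands in the cases which were known
before.

\section{Technical preliminaries}
\label{sec:tech}

\subsection{Equivariant homotopy theory}

Let $\Gamma$ be a compact Lie group. Stable $\Gamma$-maps are morphisms in the
genuine $\Gamma$-equivariant stable homotopy category. A map of spaces of
$\Gamma$-CW type which is an integral homology isomorphism on the fixed points of
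every closed subgroup is a stable $\Gamma$-equivalence, because geometric fixed
points detect equivalences.

A compact invariant semialgebraic subset of a real representation of $\Gamma$ is
a finite $\Gamma$-CW complex, and a given closed invariant semialgebraic subset
can be made a subcomplex \cite{ParkSuh}.

\begin{lemma}
\label{lem:vietoris}
Let $f:A\to A'$ be a surjective $\Gamma$-map of compact metrizable spaces of finite
$\Gamma$-CW type. Assume that each fiber $f^{-1}(a)$ is equivariantly contractible
for the isotropy group of $a$. Then $f$ is a homology isomorphism on all fixed
point sets.
\end{lemma}

\begin{proof}
On each fixed point set, $f$ is surjective with contractible fibers. Apply the
Vietoris--Begle theorem.
\end{proof}

\subsection{Rational loops in the unitary group}

Write $H=\CC^N$ and let $\DD$ be the open unit disc. Let $Q=Q(H)$ be the monoid of
rational functions $\gamma$ with values in $\End(H)$ which have no poles in
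$\overline\DD$, are unitary on $S^1$, and satisfy $\gamma(1)=1$. The \emph{zeros}
of $\gamma$ are the zeros of $\det\gamma$ in $\DD$, and its \emph{degree} is their
number, with multiplicity. Let $Q_m\subset\Omega G$ be the subspace of elements
of degree $m$. For a line $\ell\subset H$ and
$\lambda\in\overline\DD\setminus\{1\}$, let $\beta_{\lambda,\ell}(z)$ be the
identity on $\ell^\perp$ and multiplication by
\[
\frac{z-\lambda}{1-\bar\lambda z}\cdot\frac{1-\bar\lambda}{1-\lambda}
\]
on $\ell$. For $|\lambda|<1$ this is an element of $Q_1$, and for $|\lambda|=1$ it
is the constant $1$. It depends continuously on $(\lambda,\ell)$ in the topology
of locally uniform convergence on $\DD$.

Let $\cO$ be the principal ideal domain of rational functions without poles in
$\DD$, and put $\cH=H^*\otimes\cO$. For $\gamma\in Q$ set $L_\gamma=\cH\gamma$ and
$E_\gamma=\cH/L_\gamma$. The dimension of $E_\gamma$ is the degree of $\gamma$.
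The next lemma is the classical Blaschke--Potapov factorization.

\begin{lemma}
\label{lem:modules}
The map $\gamma\mapsto L_\gamma$ is a bijection from $Q_m$ to the set of
submodules of $\cH$ of codimension $m$. Each element of $Q_m$ is a product of $m$
factors $\beta_{\lambda,\ell}$ with $\lambda\in\DD$. We have
$L_\gamma\subset L_\delta$ if and only if $\delta$ is a right factor of $\gamma$,
that is, $\gamma\in Q\delta$.
\end{lemma}

\begin{proof}
The maximal submodules are the modules
$\{\varphi\mid\varphi(\lambda)|_\ell=0\}=L_{\beta_{\lambda,\ell}}$. A submodule $L$
of codimension $m>0$ lies in one of these, and $L\beta_{\lambda,\ell}^{-1}$ has
codimension $m-1$. By induction $L=L_\gamma$ for a product $\gamma$ of $m$ factors.

If $L_\gamma=L_\delta$, then $\gamma\delta^{-1}$ is an invertible element of $Q$. By
the maximum principle, it and its inverse have norm at most one on $\DD$. So it
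is unitary and holomorphic there, and hence equal to $1$. Finally, if
$L_\gamma\subset L_\delta$, then $L_\gamma\delta^{-1}=L_{\gamma'}$ for some
$\gamma'\in Q$, and $\gamma=\gamma'\delta$. The converse is clear.
\end{proof}

A quotient module of dimension $m$, together with a basis, is a pair $(A,B)$.
Here $A\in\End(\CC^m)$ has its spectrum in $\DD$, and the image of
$B:H^*\to\CC^m$ generates $\CC^m$ under $A$. The group $GL_m(\CC)$ acts freely and
properly on the open set of such pairs. The orbit space is a complex manifold,
an open subset of a Quot scheme. It is homeomorphic to $Q_m$, since both spaces
are images of $(\DD\times P(H))^m$ under proper maps with the same fibers. (The
map to the orbit space is continuous because $E_\gamma$ is the cokernel of
$\gamma$ on $\cH/\prod(z-\lambda_i)\cH$, and this has constant dimension.)

Thus $Q_m$ is a manifold, on which $G$ acts by conjugation. The spaces $E_\gamma$
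form a $G$-vector bundle $\cE$. With $\xi=\Hom(H^*,\cE)$, the description as an
orbit space gives an exact sequence of $G$-vector bundles
\begin{equation}
\label{eq:tangent}
0\to\End(\cE)\to\End(\cE)\oplus\xi\to\tau(Q_m)\to0 .
\end{equation}

\begin{definition}
For $\gamma\in Q$ of any degree, let $s_\gamma$ be the section of $\xi$ over $Q_j$
given by $s_\gamma(\delta)(\varphi)=[\varphi\gamma]\in E_\delta$, for
$\varphi\in H^*$.
\end{definition}

\begin{lemma}
\label{lem:section}
The section $s_\gamma$ and its derivative depend continuously on $\gamma$, for
locally uniform convergence on $\DD$. Its zeros are the right factors of $\gamma$
of degree $j$. If $\gamma$ has degree $j$, the only zero is $\gamma$, and it is
non-degenerate.
\end{lemma}

\begin{proof}
If $\gamma=\sum\gamma_nz^n$, then $s_\gamma(A,B)(\varphi)=\sum A^nB(\varphi\gamma_n)$.
This gives the continuity. The section vanishes at $\delta$ exactly when
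$L_\gamma\subset L_\delta$. The tangent space of $Q_j$ at $\gamma$ is
$\Hom_\cO(L_\gamma,E_\gamma)$, and the derivative of $s_\gamma$ sends $\theta$ to the
map $\varphi\mapsto\theta(\varphi\gamma)$. This is an isomorphism, as $L_\gamma$ is
the free module on $H^*\gamma$.
\end{proof}

The space $S_m$ of the introduction consists of the elements of $Q_m$ with all
zeros at the origin. Let $S=S(H)=\coprod S_m$, and let $x_i$ be the generator of
$H_{2i}(S_1)=H_{2i}(P(H))$. We quote the following from \cite{Bott,Mitchell}.

\begin{theorem}
\label{th.homology}
The Pontryagin ring $H_*(S;\ZZ)$ is $\ZZ[x_0,\dots,x_{N-1}]$, and the inclusion
identifies $H_*(\Omega G;\ZZ)$ with $H_*(S;\ZZ)[x_0^{-1}]$.
\end{theorem}

\section{A filtration of the loop space}
\label{sec:filt}

Let $M=G/K$ be as in the introduction. The group $\hat K=U(V_0)\times K$ acts on
$M$ by conjugation, and on $K$ this action agrees with left translation. The map
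\[
q:\Omega G\to\Omega M;\qquad q(\gamma)(z)=\gamma(z)K
\]
is $\hat K$-equivariant. Write $Q(K)=\prod_{i\geq1}Q(V_i)$ and
$S(K)=\prod_{i\geq1}S(V_i)$.

\subsection{Reduced loops}

\begin{definition}
An element $\rho\in Q$ is \emph{reduced} if $\rho(z)$ is injective on $V_i$ for all
$z\in\DD$ and $1\leq i\leq r$. Let $D_m\subset Q_m$ be the set of elements which
are not reduced.
\end{definition}

The set $D_m$ is closed, since the zeros vary continuously on $Q_m$. For
$\rho\in S$ the condition only has to be checked at $z=0$.

\begin{lemma}
\label{lem:reduced}
Each $\gamma\in Q$ is uniquely a product $\rho\delta$ with $\rho$ reduced and
$\delta\in Q(K)$. The map $q$ is injective on the set of reduced elements.
\end{lemma}

\begin{proof}
If $\gamma(\lambda)$ vanishes on a line $\ell\subset V_i$, then
$\beta_{\lambda,\ell}\in Q(K)$ is a right factor of $\gamma$. So a factorization
exists, by induction on the degree.

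Let $\rho,\rho'$ be reduced with $q(\rho)=q(\rho')$. The rational function
$\kappa=\rho^{-1}\rho'$ is $K$-valued on $S^1$. It is therefore the identity on
$V_0$ and preserves each $V_i$. Since $\rho'=\rho\kappa$ and $\rho(z)$ is injective
on $V_i$, the block $\kappa|_{V_i}$ has no poles in $\DD$. The same holds for
$\kappa^{-1}$. So $\kappa$ is invertible in $Q$, and $\kappa=1$. This also proves
that the factorization is unique.
\end{proof}

Put $F_m=q(S_m)$ and $F_{-1}=\emptyset$. Multiplication by an element of
$S_1(V_1)$ shows that $F_{m-1}\subset F_m$. By Lemma \ref{lem:reduced},
\begin{equation}
\label{eq:quotient}
X_m:=F_m/F_{m-1}\cong S_m/(S_m\cap D_m)=(S_m\setminus D_m)^+ .
\end{equation}
The loop $q(\gamma)$ is faithfully recorded by the Laurent polynomials
$\gamma|_{V_0}$ and $\gamma p_i\gamma^*$, where $p_i$ is the projection onto $V_i$.
So $F_m$ is semialgebraic in a representation, and $(F_m,F_{m-1})$ is a finite
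$\hat K$-CW pair.

\subsection{Convergence of the filtration}

\begin{theorem}
\label{th.convergence}
The map $\hocolim F_m\to\Omega M$ is an integral homology isomorphism. If $V_0=0$,
it is a stable $K$-equivalence.
\end{theorem}

\begin{proof}
Let $\cB=B(S,S(K),*)$ be the bar construction, with $p$-simplices
$S\times S(K)^p$. Let $\cB_m$ be the part where the sum of the degrees is at most
$m$. Its non-degenerate simplices have $p\leq m$, so it is compact and of finite
$\hat K$-CW type. Applying $q$ to the first coordinate gives a surjection
$\cB_m\to F_m$.

Let $\rho\in S_j$ be reduced. By Lemma \ref{lem:reduced}, the fiber over $q(\rho)$
is the part of $B(S(K),S(K),*)$ of degree at most $m-j$. The standard
contraction of this bar construction is equivariant and does not increase the
degree. By Lemma \ref{lem:vietoris} we may therefore replace $\hocolim F_m$ by
$\cB$.

The map $\cB\to\Omega M$ factors through $B(\Omega G,\Omega K,*)$. This space is
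weakly equivalent to $\Omega M$, because $K$ is connected and so $q$ is a
surjective principal $\Omega K$-fibration. The bar spectral sequences give a map
of $E^2$-terms
\[
\mathrm{Tor}^{H_*S(K)}(H_*S,\ZZ)\to\mathrm{Tor}^{H_*\Omega K}(H_*\Omega G,\ZZ).
\]
By Theorem \ref{th.homology}, the ring $H_*\Omega K$ is obtained from $H_*S(K)$ by
inverting the classes of points in $S_1(V_1),\dots,S_1(V_r)$. Each of these acts
as $x_0$ on $H_*S$ and as $1$ on $\ZZ$. Since $r\geq1$, we get
$H_*\Omega G=H_*S\otimes_{H_*S(K)}H_*\Omega K$. Localization is flat, so the map of
$E^2$-terms is an isomorphism. This proves the first statement.

Assume $V_0=0$ and let $\Gamma\subset K$ be closed. Let $H_\sigma$ and
$V_{i,\sigma}$ be the multiplicity spaces of the irreducible representation
$\sigma$ of $\Gamma$ in $H$ and $V_i$. Then $G^\Gamma=\prod U(H_\sigma)$ and
$S^\Gamma=\prod S(H_\sigma)$, and similarly for $K$ and $S(K)$. The base point
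component of $M^\Gamma$ is $G^\Gamma/K^\Gamma$. So
$\cB^\Gamma\to(\Omega M)^\Gamma$ is the product of the corresponding maps for the
decompositions $H_\sigma=\bigoplus_{i\geq1}V_{i,\sigma}$. We have just shown that
these are homology isomorphisms.
\end{proof}

\section{Splitting maps from zeros of sections}
\label{sec:zeros}

\subsection{The sum of the zeros}

We need a relative form of Dold's fiberwise index \cite{Dold}, in which zeros may
escape to infinity inside a subspace that is collapsed.

Let $\Gamma$ be a compact Lie group and $\cQ\to T$ a smooth $\Gamma$-equivariant
fiber bundle over a closed manifold, with vertical tangent bundle $\tau$. Let
$\xi$ be a $\Gamma$-vector bundle on $\cQ$ such that
$\xi\oplus\zeta\cong\tau\oplus\zeta$ for some $\Gamma$-vector bundle $\zeta$. Let
$Y\subset\cQ$ be compact and $D\subset\cQ$ closed, both invariant. Assume that
$(Y,Y\cap D)$ is a finite $\Gamma$-CW pair, and put $X=(Y\setminus D)^+$.

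\begin{definition}
Let $P$ be a compact metrizable $\Gamma$-space over $T$. An \emph{admissible
family} assigns equivariantly to each $p\in P$ a smooth section $s_p$ of $\xi$ over
the corresponding fiber of $\cQ$. We require that $s_p$ and its derivative depend
continuously on $p$, and that all zeros of $s_p$ lie in $Y\cup D$.
\end{definition}

\begin{lemma}
\label{lem:index}
Consider an admissible family and a closed invariant subset $P'\subset P$. Assume
that for $p\in P'$ the section $s_p$ has at most one zero $x_p$, and that this zero
is non-degenerate. Define $f:P'_+\to X$ by $f(p)=x_p$ if $x_p$ exists and lies in
$Y\setminus D$, and $f(p)=*$ otherwise. Assume that $f$ is continuous and that each
point of $Y\setminus D$ has exactly one preimage. Then $f$ extends to a stable
$\Gamma$-map $P_+\to X$.
\end{lemma}

\begin{proof}
All choices below are made equivariantly. Choose a map $\kappa:X\to X$ which is
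based homotopic to the identity and sends a neighborhood of $*$ to $*$. The
collapse map $Y\cup D\to X$ extends to a neighborhood, since $X$ is a
$\Gamma$-ANR. Compose with $\kappa$ and restrict to a relatively compact open
neighborhood $\cN$ of $Y$. We obtain $\pi:\cN\to X$ whose support, the closure in
$\cN$ of $\{\pi\neq*\}$, is disjoint from $D$.

Embed $\cN$ fiberwise in $T\times R$ for a representation $R$, with fiberwise
normal bundle $\nu$. After enlarging $R$ we may assume that $\zeta|_\cN$ is a
summand of $\nu$. Then $\xi\oplus\nu\cong\tau\oplus\nu=\cN\times R$. Identify the
total space of $\nu$ with a fiberwise tubular neighborhood, and let
$U\subset P\times R$ be its pullback to $P$. We regard $\pi$ as a map on $U$, and
define
\[
\sigma:U\to R;\qquad \sigma(p,x,v)=(s_p(x),v),\quad x\in\cN,\ v\in\nu_x .
\]
The set $Z=\sigma^{-1}(0)\cap\supp\pi$ is compact, because admissibility makes it
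a closed subset of $P\times Y$.

Choose an open set $O\supset Z$ with compact closure in $U$, and $\epsilon>0$ such
that $|\sigma|>\epsilon$ on $\partial O\cap\supp\pi$. Define
\[
h:P_+\wedge R^+\to X\wedge\bigl(R/\{|v|\geq\epsilon\}\bigr)\cong X\wedge R^+
\]
to be $\pi\wedge\sigma$ on $O$ and $*$ elsewhere. This is continuous, since at each
point of $\partial O$ one of the two factors is the base point. Two choices of
$O$ give the same map for small $\epsilon$. So the homotopy class of $h$ does not
depend on $O$ and $\epsilon$, and we may compute its restriction to $P'$ from any
such neighborhood of $Z|_{P'}$ in $U|_{P'}$.

Let $P_0=f^{-1}(Y\setminus D)$. It is open in $P'$, and $f$ maps it homeomorphically
onto $Y\setminus D$, since $f$ is a closed map. The projection of $Z|_{P'}$ is a
compact subset of $P_0$. Let $P_1$ be an open neighborhood of it with compact
closure in $P_0$, and take
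\[
O=\{(p,x_p+v)\mid p\in P_1,\ |v|<\eta\}\subset P'\times R .
\]
For small $\eta$, non-degeneracy gives $a>0$ with $|\sigma(p,x_p+v)|\geq a|v|$ on
$\overline O$, and $\pi$ is trivial on the part of $\overline O$ over
$\partial P_1$. For $\epsilon<a\eta$ the formula
\[
\pi(p,x_p+tv)\wedge t^{-1}\sigma(p,x_p+tv),\qquad 0<t\leq1,
\]
extends to a homotopy on $0\leq t\leq 1$. It joins $h|_{P'}$ to the map
\[
(p,w)\mapsto\kappa f(p)\wedge u_p(w-x_p),
\]
where $u_p\in GL(R)$ is the derivative of $\sigma(p,-)$ at $x_p$. Now
$(x_p,w)\mapsto(x_p,u_p(w-x_p))$ is a homeomorphism of $(Y\setminus D)\times R$, and
hence of its one point compactification $X\wedge R^+$. Therefore
$h|_{P'}\simeq\alpha\circ f$ for a stable self-equivalence $\alpha$ of $X$. The
required extension is $\alpha^{-1}h$.
\end{proof}

\subsection{A splitting criterion}

Such extensions are used in the following standard way.

\begin{lemma}
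\label{lem:criterion}
Let $\emptyset=A_{-1}\subset A_0\subset A_1\subset\cdots$ be cofibrations of finite
$\Gamma$-CW complexes. Assume that for all $j\leq m$ the quotient map
$(A_j)_+\to A_j/A_{j-1}$ extends to a stable $\Gamma$-map on $(A_m)_+$. Then there
is a stable $\Gamma$-equivalence $(\hocolim A_m)_+\simeq\bigvee_m A_m/A_{m-1}$.
\end{lemma}

\begin{proof}
Fix $m$ and call the extensions $h_j$. Induction on $i$ and the five lemma show
that $(h_0,\dots,h_i)$ restricts to an equivalence
$(A_i)_+\to\bigvee_{j\leq i}A_j/A_{j-1}$. The case $i=m-1$ shows that $(A_{m-1})_+$
is a stable retract of $(A_m)_+$. So $(A_m)_+\to A_m/A_{m-1}$ has a stable section.
The wedge of these sections is an equivalence at each finite stage, and hence
in the colimit.
\end{proof}

\section{Symmetric spaces of type A}
\label{sec:typeA}

\subsection{Grassmannians and flag manifolds}

Let $M=G/K$. The section $s_\gamma$ is not determined by $q(\gamma)$, so it does
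not define a family on $F_m$. We replace $F_m$ by a larger space on which it does.

Choose distinct points $\omega_1,\dots,\omega_r\in S^1\setminus\{1\}$. Let
$\Delta\subset Q(K)$ consist of those $\delta=(\delta_1,\dots,\delta_r)$ for which
the zeros of $\delta_i$ lie on the radius $[0,\omega_i)$.

\begin{definition}
Let $C_m$ be the set of products $\gamma\delta$ of degree at most $m$, with
$\gamma\in S$ and $\delta\in\Delta$. Give it the topology of locally uniform
convergence on $\DD$.
\end{definition}

Put $\Theta=\coprod_i[0,\omega_i]\times P(V_i)$. Multiplication defines a continuous
surjection
\begin{equation}
\label{eq:param}
\coprod_{a=0}^m S_{m-a}\times\Theta^a\to C_m;\qquad
(\gamma,\theta_1,\dots,\theta_a)\mapsto\gamma\beta_{\theta_1}\cdots\beta_{\theta_a}.
\end{equation}
So $C_m$ is compact and (\ref{eq:param}) is a quotient map. The matrix entries of an
element of $C_m$ are quotients of polynomials of degree at most $m$. Hence the first
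$2m+1$ Taylor coefficients embed $C_m$ as a semialgebraic set in a representation,
and $C_m$ is a finite $\hat K$-CW complex.

\begin{lemma}
\label{lem:model}
The map $q:C_m\to F_m$ is continuous, and it is a stable $\hat K$-equivalence.
\end{lemma}

\begin{proof}
Its composite with (\ref{eq:param}) is $(\gamma,\theta_1,\dots,\theta_a)\mapsto q(\gamma)$,
which is continuous and surjective. Let $\rho\in S_j$ be reduced. By Lemma
\ref{lem:reduced}, the fiber over $q(\rho)$ consists of the products $\rho\delta$
with $\delta\in\Delta$ of degree at most $m-j$. We contract it by
\[
\delta_i^t(z)=\delta_i(\phi_{i,t}(1))^{-1}\,\delta_i(\phi_{i,t}(z)),\qquad
\phi_{i,t}(z)=\frac{z-t\omega_i}{1-t\bar\omega_iz},\qquad 0\leq t\leq1 .
\]
For $t<1$ the map $\phi_{i,t}$ is an automorphism of the disc, and the preimage of
$[0,\omega_i)$ is $[t\omega_i,\omega_i)$. So $\delta^t$ lies in $\Delta$ and has the
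same degree as $\delta$. Since $\phi_{i,1}$ is the constant $-\omega_i$, we have
$\delta^1=1$.

The homotopy is continuous. Indeed, $\phi_{i,t}(z)$ is a continuous map from
$[0,1]\times(\overline\DD\setminus\{\omega_i\})$ to
$\overline\DD\setminus\{\omega_i\}$, and the parametrization by $\Theta^{m-j}$ shows
that $\delta_i(z)$ is jointly continuous in $\delta$ and
$z\in\overline\DD\setminus\{\omega_i\}$. The homotopy is also equivariant, so
Lemma \ref{lem:vietoris} applies.
\end{proof}

\begin{theorem}
\label{th.based}
There is a stable $\hat K$-equivalence $(\hocolim F_m)_+\simeq\bigvee_{m\geq0}X_m$.
\end{theorem}

\begin{proof}
Let $j\leq m$. We apply Lemma \ref{lem:index} with $T$ a point and
\[
\cQ=Q_j,\quad Y=S_j,\quad D=D_j,\quad P=C_m,\quad P'=C_j ,
\]
to the sections of Lemma \ref{lem:section}. The condition on $\xi$ follows from
(\ref{eq:tangent}).

To see that the family is admissible, let $\gamma'\in Q_j\setminus S_j$ be a right
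factor of $\gamma\delta\in C_m$. There are $\lambda\in\DD\setminus\{0\}$ and $v\neq0$
with $\gamma'(\lambda)v=0$. As $\gamma(\lambda)$ is invertible, this gives
$\delta(\lambda)v=0$. The radii meet only at the origin, so exactly one block
$\delta_i(\lambda)$ is singular, and $v\in V_i$. Thus $\gamma'\in D_j$.

For an element of $C_j$, the section has no zero unless the degree is $j$. In that
case the only zero is the element itself, and it is non-degenerate. So the map
$f$ of Lemma \ref{lem:index} is the composite $C_j\to F_j\to X_j$. It is continuous,
and each point of $S_j\setminus D_j$ has exactly one preimage. Hence it extends
stably over $(C_m)_+$. By Lemma \ref{lem:model}, the quotient map $(F_j)_+\to X_j$
extends stably over $(F_m)_+$. Now use Lemma \ref{lem:criterion}.
\end{proof}

\begin{theorem}
\label{th.flag}
For $M=G/K$ there is an equivalence of spectra
\[
\Sigma^\infty\Lambda M_+\simeq\bigvee_{m\geq0}\Sigma^\infty W_m^+ ,
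\]
and each $W_m^+$ is a finite complex. If $V_0=0$, it is an equivalence of genuine
$G$-spectra.
\end{theorem}

\begin{proof}
We have $\Lambda M=G\times_K\Omega M$. By Theorem \ref{th.convergence}, the map
$G\times_K\hocolim F_m\to\Lambda M$ of bundles over $M$ is a homology isomorphism on
fibers, and hence a stable equivalence. If $V_0=0$, it is induced from a stable
$K$-equivalence, so it is a stable $G$-equivalence. Apply $G_+\wedge_K-$ to
Theorem \ref{th.based}. By (\ref{eq:quotient}), the map
$[g,\gamma]\mapsto(gK,g\gamma g^{-1})$ identifies $G_+\wedge_KX_m$ with $W_m^+$. This
space is the quotient of a compact semialgebraic pair, so it is a finite complex.
\end{proof}

\subsection{The spaces $SU(N)/SO(N)$ and $SU(2n)/Sp(n)$}

Fix a conjugate linear isometry of $H$ whose square is $1$ or $-1$, and let $M$ be
its orbit under conjugation by $SU(N)$. Then $M$ is $SU(N)/SO(N)$ or
$SU(N)/Sp(N/2)$ respectively. Each $c\in M$ defines an involution
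$\gamma(z)\mapsto c\gamma(\bar z)c^{-1}$ of $\Omega G$. Denote its fixed group by
$\Omega^c$, and write $Q^c_m$ and $S^c_m$ for the fixed sets in $Q_m$ and $S_m$. Let
$\Omega^c_0\subset\Omega^c$ consist of the loops whose determinant has degree zero.

The bundle $\cY=\{(c,\gamma)\mid c\in M,\ \gamma\in\Omega^c_0\}$ is equivalent to
$\Lambda M$. To see this, first deform onto the $SU(N)$-valued loops by multiplying
with $(\det\gamma)^{-t/N}$. Such a loop is determined by its upper half, which is
a path $g$ in $SU(N)$ from $1$ to the isotropy group of $c$. The map
$(c,g)\mapsto gcg^{-1}\in\Lambda M$ is a fibration with contractible fibers.

We use Quillen's theorem on polynomial loops \cite{MitchellQ,CM}. It says that
the inclusion
\begin{equation}
\label{eq:quillen}
\bigcup_n z^{-n}S^c_{nN}\to\Omega^c_0
\end{equation}
is a weak equivalence, where the source has the direct limit topology.

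Fix a unit vector $e\in H$. For $\frac12\leq t<1$, let $\delta_{c,t}\in Q^c_2$
correspond to the submodule
\[
\{\varphi\in\cH\mid\varphi(it)e=0,\ \varphi(-it)ce=0\},
\]
and put $\delta_{c,1}=1$. For $t<1$ this is a product of two factors
$\beta_{\lambda,\ell}$ with $\lambda=\pm it$. It follows that $\delta_{c,t}$ is
continuous on $M\times[\frac12,1]$ for locally uniform convergence on $\DD$. Write
$\delta_c=\delta_{c,1/2}$, and define
\[
Y_m=\{(c,\gamma)\mid c\in M,\ \gamma\in Q^c_{2m},\
\text{all zeros of $\gamma$ have modulus at most }\tfrac12\}.
\]
This is a compact semialgebraic set. We embed $Y_{m-1}$ in $Y_m$ by the
semialgebraic map $\iota(c,\gamma)=(c,\gamma\delta_c)$, and put $Y_{-1}=\emptyset$.

\begin{lemma}
\label{lem:realmodel}
The maps $(c,\gamma)\mapsto(c,\gamma\delta_c^{-m})$ induce a homology isomorphism
$\hocolim Y_m\to\cY$.
\end{lemma}

\begin{proof}
The spaces are bundles over $M$, so it suffices to consider the fibers $Y_m(c)$.
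The scaling $(A,B)\mapsto(uA,B)$, $0<u\leq1$, preserves the pair
$(Y_m(c),S^c_{2m})$. For small $u$ it moves $Y_m(c)$ into any given neighborhood of
the subcomplex $S^c_{2m}$. So $S^c_{2m}\to Y_m(c)$ is a homology isomorphism.

These spaces are connected. Indeed, for $\gamma\in S^c_{2m}$ the kernel of
$\gamma(0)$ is $c$-invariant. By induction on the degree, $\gamma$ is a product of
factors which multiply by $z$ on an invariant line (if $c^2=1$) or an invariant
plane (if $c^2=-1$). So $S^c_{2m}$ is the image of a product of real or quaternionic
projective spaces.

In particular $\delta_c^N$ and the scalar loop $z^2$ are joined by a path in
$Y_N(c)$. Along the cofinal sequence $m=nN$ we may therefore replace $\delta_c^N$ by
$z^2$ without changing any of the maps in homology. The lemma now follows from
(\ref{eq:quillen}).
\end{proof}

\begin{theorem}
\label{th.real}
For $M=SU(N)/SO(N)$ or $SU(2n)/Sp(n)$ there is an equivalence
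\[
\Sigma^\infty\Lambda M_+\simeq\bigvee_{m\geq0}\Sigma^\infty Y_m/Y_{m-1}.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:criterion} and \ref{lem:realmodel}, it suffices to extend
$(Y_j)_+\to Y_j/Y_{j-1}$ stably over $(Y_m)_+$ for $j<m$. We use Lemma
\ref{lem:index} with $\Gamma$ trivial, $T=M$, $Y=Y_j$ and
\begin{align*}
\cQ&=\{(c,\gamma)\mid c\in M,\ \gamma\in Q^c_{2j}\},\\
D&=\{(c,\gamma)\in\cQ\mid\gamma(it)e=0\text{ for some }t\in[\tfrac12,1)\}.
\end{align*}
The set $D$ is closed. Since $\gamma(-it)ce=c\gamma(it)e$, Lemma \ref{lem:modules}
gives $D\cap Y_j=\iota(Y_{j-1})$.

On submodules, the involution defined by $c$ comes from the conjugate linear map
$\varphi(z)\mapsto\overline{\varphi(\bar z)c^{-1}}$ of $\cH$, which commutes with $z$
and has square $\pm1$. So it is an antiholomorphic involution of $Q_{2j}$, and
$\cQ$ is a smooth bundle over $M$. Over $Q^c_{2j}$ it induces compatible real
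structures on all terms of (\ref{eq:tangent}). Taking real parts, we see that the
real part of $\xi$ is stably isomorphic to the vertical tangent bundle of $\cQ$.
For $\gamma\in Q\cap\Omega^c$, the section $s_\gamma$ restricts to a section of this
real part over $Q^c_{2j}$, and a non-degenerate zero stays non-degenerate.

Let $P$ be the mapping telescope of $Y_j\to\dots\to Y_m$, built from the cylinders
$Y_a\times[\frac12,1]$ for $j\leq a<m$ and from $Y_m\times\{1\}$ by identifying
$(y,\frac12)$ with $(\iota y,1)$. Let $P'=Y_j\times\{1\}$. To the point
$(c,\gamma,t)$ we assign the section $s_{\gamma\delta_{c,t}}$. This respects the
identifications, and it is continuous by Lemma \ref{lem:section}.

Let $(c,\gamma')$ be a zero of this section outside $Y_j$. Then $\gamma'$ is a right
factor of $\gamma\delta_{c,t}$ with a zero of modulus greater than $\frac12$. So
$\frac12<t<1$ and this zero is $\pm it$. By symmetry both $it$ and $-it$ are zeros
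of $\gamma'$. As $\gamma(it)$ is invertible,
\[
0\neq\ker\gamma'(it)\subset\ker\delta_{c,t}(it)=\CC e .
\]
Hence $(c,\gamma')\in D$, and the family is admissible.

At $(c,\gamma,1)\in P'$ the section is $s_\gamma$, whose only zero is $\gamma$, and
this zero is non-degenerate. So $f$ is the quotient map $(Y_j)_+\to Y_j/Y_{j-1}$.
By Lemma \ref{lem:index} it extends stably over $P_+\simeq(Y_m)_+$.
\end{proof}

\begin{theorem}
\label{th.typeA}
If $M$ is a compact simply connected symmetric space of type A, then
$\Sigma^\infty\Lambda M_+$ is a wedge of suspension spectra of finite complexes.
\end{theorem}

\begin{proof}
By Cartan's classification \cite{Helgason}, $M$ is a product of spaces
$\Gr_k(\CC^N)$, $SU(N)\cong U(N)/U(1)$, $SU(N)/SO(N)$ and $SU(2n)/Sp(n)$. Theorems
\ref{th.flag} and \ref{th.real} cover the factors, and
$\Lambda(M_1\times M_2)_+=(\Lambda M_1)_+\wedge(\Lambda M_2)_+$.
\end{proof}

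\section{An obstruction to finer splittings}
\label{sec:obstruction}

In this section the coefficients are $\ZZ/2$. On a wedge of Thom spectra over
manifolds of dimension at most $d$, the operation $Sq^a$ vanishes for $a>d$. The
critical manifolds of the energy on $\Lambda M$ have dimension at most $2\dim M$.
So large Steenrod squares obstruct the splitting suggested by Morse theory.

\begin{theorem}
\label{th.nonsplit}
Let $M=G/K$ and $n=\max_{i\geq1}\dim V_i$. Assume that there is an even integer
strictly between $n$ and $N$. Then $Sq^a$ is non-zero on $H^*(\Lambda M)$ for
arbitrarily large $a$. Consequently $\Sigma^\infty\Lambda M_+$ is not a wedge of Thom
spectra over manifolds of bounded dimension.
\end{theorem}

For $\Gr_k(\CC^N)$ with $2k\leq N$ we have $n=N-k$. The assumption then says that
$k\geq3$, or that $k=2$ and $N$ is odd.

\begin{proof}
We may assume that $\dim V_r=n$. Put $M'=G/U(V_r)$ and $K'=\prod_{0<i<r}U(V_i)$. For
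$M'$, the spectral sequence in the proof of Theorem \ref{th.convergence} is
concentrated in $\mathrm{Tor}_0$. So $H_*(\Omega M')$ is the quotient
$\ZZ/2[x_n,\dots,x_{N-1}]$ of $H_*(S)$.

The fiber inclusion of $K'\to M'\to M$ is null homotopic: conjugate the factor
$U(V_i)$ along a path in $G$ from $1$ to an element which carries $V_i$ into $V_r$.
Therefore $\Omega M\simeq\Omega M'\times K'$, and $H_*(\Omega M')\to H_*(\Omega M)$ is
injective.

Let $l$ be even with $n<l<N$. The dual Steenrod operations satisfy
$x_lSq^2=x_{l-1}$ in $H_*(P(H))$. By the Cartan formula,
\[
(x_l^{2^s})Sq^{2^{s+1}}=x_{l-1}^{2^s},
\]
and this class has non-zero image in $H_*(\Omega M)$. So for every $s$ there is
$y\in H^*(\Omega M)$ with $Sq^{2^{s+1}}q^*y\neq0$ in $H^*(\Omega G)$.

To pass to free loops we use the Thom spectrum $\Lambda M^{-\tau}$ of Cohen and
Jones \cite{CJ}, where $\tau$ is the tangent bundle of $M$. Consider
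\[
\Sigma^\infty\Omega G_+\to M^{-\tau}\wedge\Omega G_+\to\Lambda M^{-\tau}
\to\Sigma^\infty\Omega M_+ .
\]
The first map comes from the Pontryagin--Thom map $S^0\to M^{-\tau}$. The second is
induced by the map $(x,\gamma)\mapsto\gamma(\cdot)x$ of bundles over $M$. The third
collapses the part over the complement of a small disc around the base point.
The corresponding composite $S^0\to M^{-\tau}\to S^0$ is the identity, so the
composite above is $\Sigma^\infty q_+$. It follows that $Sq^{2^{s+1}}$ is non-zero on
$H^*(\Lambda M^{-\tau})$ for every $s$.

If $Sq^a$ vanished on $H^*(\Lambda M)$ for all $a>d$, then by the Thom isomorphism and
the Cartan formula it would vanish on $H^*(\Lambda M^{-\tau})$ for all
$a>d+\dim M$. This is a contradiction.
\end{proof}

\section{Comparison with earlier splittings}
\label{sec:compare}

Suppose that $H=V\oplus V'$ and $\gamma\in S_m$. The space $E_\gamma/zE_\gamma$ is dual
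to $\ker\gamma(0)$. By Nakayama's lemma, $\gamma(0)$ is injective on $V'$ if and only
if $V^*$ generates the module $E_\gamma$. This lets us identify the summands in the
known cases.

\begin{theorem}
Let $M=\CP^n$, let $p:S(\tau)\to M$ be its unit tangent bundle, and let
$\epsilon$ be the trivial real line bundle. For $m\geq1$ there is a
$U(n+1)$-homeomorphism
\[
W_m^+\cong\Th\bigl((p^*\tau)^{\oplus(m-1)}\oplus\epsilon\bigr).
\]
\end{theorem}

\begin{proof}
Here $H=V_1\oplus V_2$ with $\dim V_1=1$, and $\gamma\in S_m$ is reduced when each of
$V_1^*$ and $V_2^*$ generates $E_\gamma$. The first condition identifies $E_\gamma$
with $V_1^*\otimes\CC[z]/z^m$. The submodule $L_\gamma$ is then given by an arbitrary
linear map $V_2^*\to V_1^*\otimes\CC[z]/z^m$, that is, by a polynomial
$\sum_{i<m}a_iz^i$ with coefficients in the tangent space $\Hom(V_1,V_2)$. The second
condition says that $a_0\neq0$. So $W_m$ is the space of $m$-tuples of tangent
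vectors at a common point, the first of which is non-zero. This is the total space
of the stated bundle.
\end{proof}

Since $W_0=M$, Theorem \ref{th.flag} contains the stable splitting of
$\Lambda\CP^n$ from \cite{BO}, in equivariant form. Our argument does not show that
one suspension suffices for $\CP^n$, as \cite{BO} does, and it does not treat the
quaternionic and Cayley projective spaces.

\begin{remark}
The critical manifolds of $\Lambda\Gr_k(\CC^N)$, $2k\leq N$, are indexed by partitions
$\mu_1\geq\dots\geq\mu_k\geq0$ \cite{Ziller,Wang}. Choose orthonormal vectors
$v_i\in V_1$ and $w_i\in V_2$. A geodesic of type $\mu$ is $q(\gamma)$, where
$\gamma(z)$ multiplies $v_i+w_i$ by $z^{\mu_i}$ and fixes the orthogonal complement of
these vectors. This $\gamma$ is reduced of degree $\sum\mu_i$. So $W_m$ contains
exactly the critical manifolds indexed by partitions of $m$. In rank one there is
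only one such partition, which explains the form of the splitting in \cite{BO}.
Theorem \ref{th.nonsplit} does not decide whether a splitting into Thom spaces
exists for $\Gr_2(\CC^N)$ with $N$ even.
\end{remark}

\begin{remark}
For $r=1$, the space $M$ is the Stiefel manifold of isometries $V_0\to H$. A loop
$\gamma\in S_m$ is reduced when $V_0^*$ generates $E_\gamma$. So $X_m$ is the Thom space
of $\Hom(V_1^*,\cE)$ over $S_m(V_0)$, and $F_m$ is the Mitchell--Richter filtration.
Arone \cite{Arone} split this filtration by means of Weiss calculus. Theorem
\ref{th.based} gives a geometric proof, and shows that the filtration splits
equivariantly for $U(V_0)\times U(V_1)$.
\end{remark}

\end{document}
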